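\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}
\allowdisplaybreaks

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\CI}{\mathcal C^\infty}
\newcommand{\Rp}{\mathbb R^+}
\newcommand{\sH}{\mathscr H}
\newcommand{\sE}{\mathscr E}
\newcommand{\sG}{\mathscr G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\sd}{\mathsf d}
\newcommand{\sfc}{\mathsf c}
\newcommand{\sr}{\mathsf r}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fd}{\mathfrak d}
\newcommand{\bhs}[1]{\mathfrak B_{#1}}
\newcommand{\ang}[1]{\langle #1\rangle}
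\newcommand{\ff}{\mathrm{ff}}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\Hout}{H^{\mathrm{out}}}
\newcommand{\Hmid}{H^{\mathrm{mid}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Contact vector fields and heat kernels]
{Contact vector fields and the sub-Riemannian limit of heat kernels on forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Albin and Quan describing the heat kernel on differential forms, and its trace, in the sub-Riemannian limit of a contact manifold. Their parametrix construction is replaced by one energy estimate, which is commuted with contact vector fields. The proof yields sharper exponents and remainders. It also shows that their statement needs a Betti number term in one expansion, and parallel metrics for the cancellation between two flat bundles.
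\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be a closed manifold of dimension $m=2n+1$ with a contact form $\theta$. Let $J$ be an almost complex structure on $\sH=\ker\theta$ for which $g_{\sH}=d\theta(\cdot,J\cdot)$ is a metric. As $\eps\to0$ the Riemannian metrics
\[
 g_\eps=g_{\sH}\oplus\eps^{-2}\,\theta\otimes\theta
\]
approximate the sub-Riemannian geometry of $g_{\sH}$, and one can ask what becomes of their Hodge Laplacians $\Delta_\eps$. Ge \cite{Ge} found the limit of the spectrum on functions. On forms, Rumin \cite{R2} showed that the limit is governed by his contact complex \cite{R1},
\[
 \Omega^0_{\sH}\xrightarrow{\ d_{\sH}\ }\cdots\xrightarrow{\ d_{\sH}\ }\Omega^n_{\sH}
 \xrightarrow{\ D_{\sH}\ }\Omega^{n+1}_{\sH}\xrightarrow{\ d_{\sH}\ }\cdots
 \xrightarrow{\ d_{\sH}\ }\Omega^m_{\sH}.
\]
The second order operator $D_{\sH}$ accounts for infinitely many eigenvalues of size $\eps^2$ in degrees $n$ and $n+1$. Albin and Quan \cite{AQ} described the heat kernel when $t$ and $\eps$ tend to zero together, and used this to compare the $\eta$-invariants and analytic torsions of the two complexes. Our purpose is to give a simpler proof of their main theorem.

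We identify forms for different $\eps$ by using $\theta/\eps$ as a basis covector. Put $\sE_2^p=\Omega^p_{\sH}$, and set $d_{\sH}=0$ on $\Omega^n_{\sH}$. For $p\in\{n,n+1\}$ let $\sE_4^p\subseteq\sE^p_2$ be the null space of $d_{\sH}+d_{\sH}^*$, and let $\sG_2^p$ be its orthogonal complement in $\sE^p_2$. We write $\Pi_V$ for the orthogonal projection onto $V$, and in terms of the Betti numbers we set
\[
 \chi_n=b_{n-1}-b_{n-2}+\cdots\pm b_0,\qquad \chi_{n+1}=b_{n+2}-b_{n+3}+\cdots\pm b_m .
\]

\begin{maintheorem}
i) For $p\notin\{n,n+1\}$, the kernel of $e^{-t\Delta_\eps}$ on $p$-forms is polyhomogeneous on a manifold with corners $\Hout$, which has boundary hypersurfaces for the regimes $t\to0$ with $\eps$ fixed, $t\sim\eps^2\to0$, and $\eps\to0$ with $t$ fixed.

For $p\in\{n,n+1\}$, the kernel of $e^{-t\eps^{-2}\Delta_\eps}$ is polyhomogeneous on a manifold with corners $\Hmid$, which has boundary hypersurfaces for these regimes and for $t\sim\eps^4\to0$.

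\smallskip
ii) Let $\rho_2=\sqrt{t+\eps^2}$ and $\rho_4=\sqrt{t+\eps^4}$. The traces are polyhomogeneous, with the following expansions at these hypersurfaces. For $p\notin\{n,n+1\}$,
\[
 \Tr e^{-t\Delta_\eps}\sim
 \begin{cases}
 t^{-m/2}\sum_{k\ge0}a_kt^k & t\to0,\ \eps>0,\\[2pt]
 \rho_2^{-(m+1)}\sum_{k\ge0}A_{2k}\,\rho_2^{2k} & t\sim\eps^2\to0,\\[2pt]
 \Tr\big(e^{-t(d_{\sH}+d_{\sH}^*)^2}\Pi_{\sE_2^p}\big)+\cO(\eps^2) & \eps\to0,\ t>0 .
 \end{cases}
\]
For $p\in\{n,n+1\}$,
\[
 \Tr e^{-t\eps^{-2}\Delta_\eps}\sim
 \begin{cases}
 t^{-m/2}\sum_{k\ge0}a_kt^k & t\to0,\ \eps>0,\\[2pt]
 \rho_4^{-(n+1)}\sum_{k\ge0}A_k\rho_4^{k} & t\sim\eps^4\to0,\\[4pt]
 \begin{aligned}
 &\Tr\big(e^{-t\eps^{-2}(d_{\sH}+d_{\sH}^*)^2}\Pi_{\sG_2^p}\big)+\chi_p\\
 &\qquad\textstyle+\rho_2^{-(n+1)}\sum_{k\ge0}B_k\rho_2^k+\cO(\rho_2^2)
 \end{aligned} & t\sim\eps^2\to0,\\[14pt]
 \Tr\big(e^{-t(D_{\sH}+D_{\sH}^*)^2}\Pi_{\sE_4^p}\big)+\cO(\eps^2) & \eps\to0,\ t>0 .
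 \end{cases}
\]
The coefficients $a_k$, $A_k$, $B_k$ are functions of the variable along the hypersurface, namely $\eps$, $t/\eps^2$ or $t/\eps^4$. They are local: each is the integral of a universal polynomial in the local invariants of the metric.

\smallskip
iii) Parts (i) and (ii) hold with coefficients in any flat bundle $F$ with any Hermitian metric, where now $b_j=\dim H^j(M;F)$. If $F_1$ and $F_2$ have the same rank and parallel metrics, all local terms cancel in the difference of their heat traces.
\end{maintheorem}

We compare this with the statement in the arXiv version of \cite{AQ}. There the two middle degree series in $\rho_4$ and $\rho_2$ start at the power $-(m+1)$, so we are also asserting that their first $n+1$ coefficients vanish. The remainders there are $\cO(\eps)$ and $\cO(\rho_2)$, and the time in the trace over $\sG_2^p$ is written $t$, to be read as the rescaled time $t/\eps^2$. Two further differences are necessary corrections.

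First, the constant $\chi_p$ does not appear in \cite{AQ}. It cannot be absorbed in the $B_k$: the two flat real line bundles on $\mathbb{RP}^3$ have the same local invariants, but $\chi_1=b_0$ is $1$ for one and $0$ for the other. Second, the cancellation in (iii) fails for general bundle metrics. On the trivial line bundle with metric $e^{-2f}$, the Laplacian in degree zero is conjugate to $\Delta_\eps+|df|^2+\Delta_\eps f$, and $a_1$ changes by $-(4\pi)^{-m/2}\int|df|^2$.

The proof in \cite{AQ} computes a spectral sequence, solves a model problem at each boundary hypersurface, matches the solutions at the corners and sums a Volterra series. We study instead the single operator
\[
 \Box=h^2\Delta_\eps\quad(p<n),\qquad \Box=h^2d\delta+h^4\eps^{-2}\delta d\quad(p=n),
\]
where $h$ is a length scale and $\eps/h$ is bounded. Its quadratic form has a uniform lower bound (\S\ref{sec:estimate}). Contact vector fields commute with $d$, distort $g_\eps$ by an amount bounded independently of $\eps$, and span $TM$, so commuting with them controls all derivatives of the resolvent. A Lagrange multiplier removes the singular coefficient. It follows that the rescaled kernel of $e^{-\Box}$ is smooth in $h\geq 0$ and $\eps^2/h^2\geq 0$ (\S\ref{sec:single}). Together with the classical short time parametrix this proves the theorem outside of the middle degrees, and the middle degrees require one further integral in one variable (\S\ref{sec:all}).

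No heat kernel on the Heisenberg group is used, nor the hypoellipticity of the Rumin Laplacians, nor any result of \cite{AQ} or \cite{R2}. The only hypoelliptic input is the Folland--Stein estimate \eqref{eq:FS}, for one operator that does not depend on $\eps$.

\medskip
{\bf Further context.}
Several of the devices below are borrowed. The first half of the proof of Proposition \ref{prop:estimate} adapts Rumin's use of the K\"ahler identities in \cite{R2}. Rescaling a heat kernel and estimating powers of the resolvent in weighted Sobolev spaces is the method of Bismut--Lebeau \cite{BL} and Dai--Liu--Ma \cite{DLM}. Colin de Verdi\`ere, Hillairet and Tr\'elat \cite{CHT} use rescaling for scalar hypoelliptic operators. Iterated commutators are familiar from Beals \cite{Be}, and our contact vector fields play the part that right-invariant fields play on the Heisenberg group. The multiplier is the standard treatment of penalty methods \cite{BF}. Operators $a\,d\delta+b\,\delta d$ were studied in \cite{GBF}. The telescoping of heat traces is also used in \cite{AQ}, following Branson \cite{Br}. The blow-up formalism is Melrose's \cite{Me}, and $\Hout$ is the space introduced in \cite{AQ}. For functions on other sub-Riemannian spaces, see \cite{CCM} for uniform Gaussian bounds and \cite{HH} for convergence of the spectrum.

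\tableofcontents

\section{The contact complex and the horizontal Laplacian}\label{sec:complex}

All forms take values in a flat bundle $F$, complexified if necessary, with a Hermitian metric $g_F$. Let $R$ be the Reeb field. Every form is uniquely $\alpha+\theta\wedge\beta$ with $\alpha$ and $\beta$ horizontal, that is, annihilated by $\iota_R$. In this splitting
\[
 d=\begin{pmatrix}d_H&L\\ \cL_R&-d_H\end{pmatrix},\qquad L=d\theta\wedge .
\]
Let $\delta_H=d_H^*$ and $\Lambda=L^*$. The map $\Lambda$ is contraction with the inverse of $d\theta|_{\sH}$, and it commutes with $\delta_H$. On horizontal $k$-forms $[\Lambda,L]=n-k$. Thus $L$ is injective for $k\le n-1$ and bijective for $k=n-1$.

For $p\le n$, the space $\Omega^p_{\sH}$ consists of the horizontal forms with $\Lambda\alpha=0$, and
\[
 d_{\sH}=\Pi_{\ker\Lambda}d_H,\qquad d_{\sH}^*=\delta_H,\qquad
 D_{\sH}=\theta\wedge(\cL_R+d_HL^{-1}d_H).
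\]
We use two facts from \cite{R1}, whose proofs are local and so allow flat coefficients. These operators form a complex with cohomology $H^*(M;F)$. The Hodge star exchanges $\Omega^p_{\sH}$ with $\Omega_{\sH}^{m-p}$, and the differentials with their adjoints up to sign, provided $F$ is exchanged with its conjugate dual by means of $g_F$. The same is true of the de Rham complex, and with $\theta/\eps$ as a basis covector the star does not depend on $\eps$. So it is enough to prove the theorem for $p\le n$, \emph{which we assume from now on}.

Let $X_1,\dots,X_{2n}$ be a local orthonormal frame of $\sH$ with $X_{n+j}=JX_j$. Let $e^a$ be exterior multiplication by the dual coframe and $\iota_a$ its adjoint. With $\omega_{ab}=d\theta(X_a,X_b)$ we have $[X_a,X_b]=-\omega_{ab}R$ modulo $\sH$. Put $d^c=[\delta_H,L]$ and $\delta^c=(d^c)^*=[\Lambda,d_H]$. Up to terms of order zero,
\[
 d_H=\sum e^aX_a,\qquad d^c=\sum \tilde e^aX_a,\qquad \cL_R=R,
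 \qquad\text{where }\tilde e^j=-e^{n+j},\ \ \tilde e^{n+j}=e^j .
\]
Write $\equiv$ for equality modulo first order operators that involve only horizontal derivatives. The anticommutation relations and $[R,\sH]\subseteq\sH$ give
\begin{equation}\label{eq:Kahler}
\begin{gathered}
 \Delta_H:=d_H\delta_H+\delta_Hd_H\equiv-\sum X_a^2+\cJ R\equiv d^c\delta^c+\delta^cd^c,\\
 d_Hd^c+d^cd_H\equiv-\sum\omega_{ab}e^a\tilde e^bR=0,\qquad [\cL_R,\delta_H]\equiv0 .
\end{gathered}
\end{equation}
Here $\cJ=\sum\omega_{ab}e^a\iota_b$ is the derivation induced by the complex structure. It is skew-adjoint, with norm at most $k$ on $k$-forms.

If $k<n$, diagonalizing $\cJ$ turns the leading part of $\Delta_H$ into the Folland--Stein operators $-\sum X_a^2+icR$ with $|c|<n$. By \cite{FS} (see \cite{BG,Po} for general contact manifolds and for systems), $\Delta_H$ plus any constant is then hypoelliptic, and
\begin{equation}\label{eq:FS}
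 \|\nabla_H^2\phi\|\le C(\|\Delta_H\phi\|+\|\phi\|),
\end{equation}
where $\nabla_H$ is the horizontal part of a fixed connection and the norms are $L^2$ norms.

\section{A uniform estimate in the sub-Riemannian limit}\label{sec:estimate}

Let $h>0$, and put
\[
 \nu=\eps/h,\qquad\kappa=\nu^2,\qquad
 \gamma=\begin{cases}1&p<n,\\ \nu^{-1}&p=n,\end{cases}
 \qquad \Box=h^2(d\delta+\gamma^2\delta d),
\]
where $\delta$ is the adjoint of $d$ for $g_\eps$. The operator $\Box$ on $p$-forms is elliptic, and it is self-adjoint and nonnegative for $g_\eps$. We fix an arbitrary upper bound for $h$ and $\nu$. The constants implied by $\lesssim$ and $\cO$ may depend on this bound, but not on $h$ or $\nu$.

We represent $u=\alpha+h^{-1}\theta\wedge\beta$ by the pair $(\alpha,\beta)$. Norms and stars refer to the direct sum inner product on pairs. Set
\[
 \sd=hd_H,\quad \sfc=hd^c,\quad \sr=h^2\cL_R,\quad
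 S=\begin{pmatrix}1&0\\0&\nu\end{pmatrix},\qquad\text{so that}\quad
 hd=\begin{pmatrix}\sd&L\\ \sr&-\sd\end{pmatrix}.
\]
The components of $u$ with respect to $\theta/\eps$ are $Su$, and $h\delta=S^{-2}(hd)^*S^2$. Hence $\fq(u)=\ang{S^2\Box u,u}$ is given by
\begin{equation}\label{eq:q}
 \fq(u)=\gamma^2\|\sd\alpha+L\beta\|^2+\gamma^2\kappa\|\sr\alpha-\sd\beta\|^2
 +\|\sd^*\alpha+\kappa\sr^*\beta\|^2+\kappa^{-1}\|\Lambda\alpha-\kappa\sd^*\beta\|^2 .
\end{equation}

For a horizontal $k$-form let $\|\phi\|_j=\sum_{i\le j}h^i\|\nabla_H^i\phi\|$. By \eqref{eq:Kahler},
\begin{equation}\label{eq:Garding}
 \|\phi\|_1^2\lesssim\|\sd\phi\|^2+\|\sd^*\phi\|^2+\|\phi\|^2+|\ang{\sr\phi,\cJ\phi}| ,
\end{equation}
and \emph{the last term can be dropped if $k<n$}. Indeed $nR\equiv-\sum\omega_{ab}X_aX_b$, so an integration by parts bounds $|\ang{\cJ R\phi,\phi}|$ by $\frac kn\|\nabla_H\phi\|^2+C\|\phi\|(\|\nabla_H\phi\|+\|\phi\|)$.

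\begin{proposition}\label{prop:estimate}
For a smooth $p$-form $u$, the quantity
\[
 \cN=\|\alpha\|_1+\|\beta\|+\nu\|\beta\|_1+\nu\|\sr\alpha\|+\nu^2\|\sr\beta\|+\nu^{-1}\|\Lambda\alpha\|
\]
satisfies $\cN^2\lesssim\fq(u)+\|Su\|^2$.
\end{proposition}

\begin{proof}
Let $E^2=\fq(u)+\cN\|Su\|$, so that $\|Su\|\le E$. It suffices to show $\cN\lesssim E$.

Since $\gamma$ is bounded below, the right side of \eqref{eq:q} with $\gamma$ replaced by $1$ is $\cO(E^2)$. Expand its four squares. The cross terms add up to
\[
 2\Re\ang{\sfc^*\alpha,\beta}+2\kappa\Re\ang{[\sr,\sd^*]\alpha,\beta}.
\]
By \eqref{eq:Kahler} the second of these is $\cO(E^2)$, and
\[
 \|\sd\alpha\|^2+\|\sd^*\alpha\|^2=\|\sfc\alpha\|^2+\|\sfc^*\alpha\|^2+\cO(E^2).
\]
Also $\|L\beta\|^2\ge(n-p+1)\|\beta\|^2$. Completing the square gives
\begin{multline*}
 \|\sfc^*\alpha+\beta\|^2+(n-p)\|\beta\|^2+\kappa\big(\|\sd\beta\|^2+\|\sd^*\beta\|^2\big)\\
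 +\kappa\|\sr\alpha\|^2+\kappa^2\|\sr^*\beta\|^2+\kappa^{-1}\|\Lambda\alpha\|^2\lesssim E^2 .
\end{multline*}
With \eqref{eq:Garding} for $\beta$, this bounds the last four terms of $\cN$. With \eqref{eq:q}, it gives $\|\sd^*\alpha\|\lesssim E$ and $\|\sd\alpha\|\lesssim E+\|\beta\|$. If $p<n$ it also bounds $\|\beta\|$, and \eqref{eq:Garding} for $\alpha$ finishes the proof.

Let $p=n$. Now $\gamma^2\kappa=1$, so in $L^2$ we have
\begin{equation}\label{eq:three}
 \sd\beta=\sr\alpha+\cO(E),\qquad \beta=-\sfc^*\alpha+\cO(E),\qquad \sd^*\alpha=\cO(E).
\end{equation}
Solve $(1+h^2\Delta_H)\phi=\beta$, using the Friedrichs extension. Since $\beta$ has degree $n-1$, the form $\phi$ is smooth, and $\|\phi\|_2\lesssim\|\beta\|$ by \eqref{eq:FS} and \eqref{eq:Garding}. Note that $\|\sr^*\phi\|\lesssim\|\phi\|_2$. By \eqref{eq:three} and \eqref{eq:Kahler}, modulo $\cO(E\|\beta\|)$,
\begin{align*}
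 \|\beta\|^2&=\ang{\sd\beta,\sd\phi}+\ang{\beta,\sd\sd^*\phi+\phi}\\
 &=\ang{\alpha,\sr^*\sd\phi}-\ang{\alpha,\sfc\sd\sd^*\phi+\sfc\phi}
 =\ang{\sd^*\alpha,\sr^*\phi+\sfc\sd^*\phi}=0 .
\end{align*}
Thus $\|\beta\|\lesssim E$, and so $\|\sd\alpha\|\lesssim E$. Finally
\[
 |\ang{\sr\alpha,\cJ\alpha}|\lesssim|\ang{\beta,\sd^*\cJ\alpha}|+E^2\lesssim E\|\alpha\|_1+E^2,
\]
and \eqref{eq:Garding} yields $\|\alpha\|_1\lesssim E$.
\end{proof}

\section{Interlude: the Heisenberg heat space}\label{sec:Y}

We write $\Rp=[0,\infty)$ and use the notation of \cite{Me} for blow-ups. A function is \emph{flat} at a boundary hypersurface if it vanishes there to infinite order.

Let $\nabla^T$ be Tanno's connection \cite{Ta}, and let $\nabla=\nabla^T-\frac12J(\nabla^TJ)$ be its Hermitian version (cf.\ \cite{Na}). It preserves $\theta$, $R$, $J$ and $g_{\sH}$, and is unchanged when $\theta$ is multiplied by a positive constant. For $(x,q)\in M^2$ near the diagonal write $x=\exp_q(\zeta+zR)$ with $\zeta\in\sH_q$, and define dilations by $s\cdot(\zeta,z)=(s\zeta,s^2z)$. Choose a smooth function $r^4$ on $M^2$ that equals $|\zeta|^4+z^2$ near the diagonal and is positive off it. Put
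\[
 \rho=(h^4+r^4)^{1/4},\qquad \mu=h/\rho,\qquad w=\rho/h,\qquad
 \eta=\rho^{-1}\cdot(\zeta,z),\qquad \xi=h^{-1}\cdot(\zeta,z).
\]
The parabolic blow-up
\[
 Y=[\Rp_h\times M^2;\{0\}\times\diag,\Ann\sH]
\]
is obtained by using the polar coordinates $\rho$, $(\mu,\eta)$, $q$ near the diagonal. Its boundary hypersurfaces are $\ff=\{\rho=0\}$ and $\tf=\{\mu=0\}$. Let $\cS$ be the space of smooth sections over $Y$ that are flat at $\tf$. Call a function or vector field \emph{temperate} if it is a power of $w$ times a smooth one on $Y$. A \emph{left} vector field is one that differentiates only in $x$. The following facts are read off from the polar coordinates.

\begin{itemize}
\item[(Y1)] If $f\in\CI(M^2)$ vanishes on the diagonal, then $f/\rho$ is smooth, so $f/h$ is temperate.
\item[(Y2)] If $V$ is a vector field on $M^2$, then $\rho^2V$ is smooth on $Y$ and tangent to the boundary. Hence $h^2V$ and $h^2Vw$ are smooth. If $Vz=0$ on the diagonal, the same holds for $\rho V$, $hV$ and $hVw$. This applies to a field on either factor that is horizontal along the diagonal.
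\item[(Y3)] Near the diagonal, the temperate vector fields are the temperate combinations of the coordinate fields of $(h,q,\xi)$. Away from the diagonal, $w$ is a positive smooth multiple of $1/h$. So by (Y1) and (Y2), the temperate left fields are the temperate combinations of $h^2R$ and the fields $hX$ with $X$ horizontal.
\end{itemize}

A function $f$ on $M$ determines a contact vector field $V_f=fR+V'_f$, where $V'_f$ is horizontal and $\iota_{V'_f}d\theta=-d_Hf$. It satisfies $\cL_{V_f}\theta=(Rf)\theta$. Choose an embedding $(f_1,\dots,f_l):M\to\mathbb R^l$, so that the $V'_{f_j}$ span $\sH$, and define left vector fields
\[
 Z_0=h^2R,\qquad Z_j=hV_{f_j-f_j(q)}=hV'_{f_j}+\frac{f_j(x)-f_j(q)}h\,h^2R\quad(1\le j\le l).
\]
For each $(h,q)$ these are contact vector fields on $M$. By (Y1)--(Y3) they are smooth on $Y$, and they generate the temperate left fields over the temperate functions.

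Vector fields act on sections through fixed connections, pulled back from the left factor. From now on $L^2$ norms are taken in $x$ with respect to $h^{-(m+1)}dx$, where $dx$ is the volume of $g_1$. This does not affect Proposition \ref{prop:estimate}. With $Z^I$ running over words in $Z_0,\dots,Z_l$, and integers $k,j\ge0$, put
\[
 \|u\|_{k,j}=\sum_{|I|\le k}\|w^jZ^Iu\|,\qquad
 \|u\|_{-k,j}=\inf\Big\{\sum_{|I|\le k}\|w^ju_I\|:\ u=\sum_{|I|\le k}Z^Iu_I\Big\}.
\]
These norms depend on $(h,q)$. Consider a family $T$ of operators on $M$ depending on $h,\nu>0$, on $q$, and on $\lambda\in\mathbb C$ with $\dist(\lambda,\Rp)\ge1$. We say that $T$ has \emph{order} $a$ if for all $k\in\mathbb Z$ and $j\geq0$ there are $C,N,j'$, independent of the parameters, with
\[
 \|Tu\|_{k-a,j}\le C|\lambda|^N\|u\|_{k,j'} .
\]
Orders add under composition. Temperate functions have order $0$, and temperate left vector fields have order $1$.

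\section{The heat kernel at a single scale}\label{sec:single}

Let $A=S^2(\Box-\lambda)$. For $h,\nu>0$ this elliptic operator is invertible on smooth forms and on distributions, and its inverse depends smoothly on the parameters. This justifies the operator identities below; only uniformity is at issue.

\subsection{Commuting with contact vector fields}

In this subsection a \emph{coefficient} is a bundle map that is smooth on $Y$ and polynomial in $\nu$ and $\lambda$. Let $W_0=\nu h^2R$ and $W_j=hV'_{f_j}$ for $1\le j\le l$, and set
\[
 Pu=\big(u,\ \ W_0Su,\dots,W_lSu,\ \ \nu^{-1}\Lambda\alpha,\ \ \gamma S\,hd\,u\big).
\]
Call an operator \emph{controlled} if it is $P$ followed by a coefficient. Each term of \eqref{eq:q} is the squared norm of a controlled operator applied to $u$. Hence $A=P^*aP$ for a coefficient $a$.

For $y\ge0$ we have $y+1\le3|\lambda|\,|y-\lambda|$. So Proposition \ref{prop:estimate} gives
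\[
 \|Pu\|^2\lesssim\fq(u)+\|Su\|^2\lesssim|\lambda|\,|\ang{Au,u}| .
\]
Taking $u=A^{-1}P^*f$, we find that
\begin{equation}\label{eq:G}
 G=PA^{-1}P^*\quad\text{satisfies}\quad\|G\|_{L^2\to L^2}\lesssim|\lambda| .
\end{equation}

\begin{lemma}\label{lem:lift}
For each $Z\in\{Z_0,\dots,Z_l,iw\}$ there is a differential operator $\widetilde Z$ on $p$-forms such that $P\widetilde Z-ZP$ is controlled.
\end{lemma}

\begin{proof}
If $Z$ is a vector field, let $\widetilde Z=\cL_Z=d\iota_Z+\iota_Zd$. If $Z=iw$ and $p<n$, let $\widetilde Z=iw$. If $Z=iw$ and $p=n$, let
\[
 \widetilde Z(\alpha,\beta)=i\big(w\alpha,\ w\beta-L^{-1}(\sd w\wedge\alpha)\big).
\]
A contact flow preserves the forms divisible by $\theta$, and $\sd w$ is smooth by (Y2). So in every case $\widetilde Z-Z$ is a lower triangular matrix of coefficients, which settles the entry $u$ of $P$. Triangularity also implies that
\begin{equation}\label{eq:tri}
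 S\widetilde ZS^{-1}-Z\ \text{ is a coefficient.}
\end{equation}
This settles the entries $W_jSu$. Indeed the $W_j$ are smooth on $Y$, and $[W_j,Z]$ is a combination, with coefficients, of $1,W_0,\dots,W_l$. For vector fields this follows from $[Z,\sH]\subseteq\sH$, and for $iw$ from (Y2).

A contact flow preserves $d\theta|_{\sH}$, and hence $\Lambda$, up to a scalar factor. So $\Lambda$ applied to the first component of $\widetilde Zu$ is $(Z+C)\Lambda\alpha$ for a coefficient $C$. For $Z=iw$ this is clear. This settles the entry $\nu^{-1}\Lambda\alpha$.

For the last entry, if $Z$ is a vector field we use $d\cL_Z=\cL_Zd$ and \eqref{eq:tri} in degree $p+1$. If $Z=iw$ and $p<n$, then $\gamma=1$ and $[hd,w]$ is a coefficient. If $Z=iw$ and $p=n$, then
\[
 \nu^{-1}S\,hd\,\widetilde Zu-Z\nu^{-1}S\,hd\,u
 =i\big(0,\ (h^2Rw)\alpha-\sd w\wedge\beta+\sd L^{-1}(\sd w\wedge\alpha)\big),
\]
which is controlled.
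\end{proof}

\begin{proposition}\label{prop:order}
The family $A^{-1}$ has order $0$. If $Q=SA^{-1}S$, then $Q^2$ has order $-1$.
\end{proposition}

\begin{proof}
By the lemma, $P\widetilde Z=\widehat ZP$, where $\widehat Z-Z$ is a coefficient. Therefore
\[
 \widehat ZG+G\widehat Z^*=PA^{-1}(A\widetilde Z+\widetilde Z^*A)A^{-1}P^*
 =G(a\widehat Z+\widehat Z^*a)G .
\]
As $Z+Z^*$ and $[Z,a]$ are coefficients, this says that
\[
 [Z,G]=C_1G+GC_2+GC_3G
\]
for coefficients $C_i$. Thus the class of finite sums of products of $G$ and coefficients is closed under commutators with $Z_0,\dots,Z_l$ and $w$. By \eqref{eq:G}, its members are bounded on $L^2$ by a constant times a power of $|\lambda|$. Moving words in the $Z_j$ and $w$ across a member, in either direction, shows that it has order $0$.

The class contains $A^{-1}$, $Q$, $W_jQ$, $QW_j$ and $[Z_j,Q]$. Because $\sH$ is contact, $R$ is a combination of the $V'_{f_j}$ and their brackets. So each $Z_j$ is a sum of terms $W_bCW_c$, $CW_b$ and $C$, with $b,c\ge1$ and $C$ temperate. Hence $QZ_jQ$ has order $0$, and so do
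\[
 Z_jQ^2=QZ_jQ+[Z_j,Q]Q\qquad\text{and}\qquad Q^2Z_j=QZ_jQ-Q[Z_j,Q].
\]
The first gives the gain of one derivative for $k\ge0$, and the second for $k<0$.
\end{proof}

\subsection{Differentiating in the parameters}

Restrict $q$ to a small coordinate patch over which our bundles are trivialized. Take the fields $\pa_h,\pa_{q_i}$ of the coordinates $(h,q,\xi)$ near the diagonal, and those of $(h,q,x)$ away from it, and patch them by a cutoff on $M^2$. Let $\fd$ stand for any of the resulting fields, or for $\pa_\kappa$. The patched fields are temperate and project to $\pa_h,\pa_{q_i}$. So their brackets with temperate left fields are temperate left fields, and together with the $Z_j$ they generate all temperate fields.

\begin{proposition}\label{prop:param}
Every iterated commutator of $A^{-1}$ with the fields $\fd$ has finite order.
\end{proposition}

\begin{proof}
By \eqref{eq:q} we have $A=A'+\kappa^{-1}B^*B$, where $A'$ is polynomial in $\kappa$ and
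\[
 Bu=\Lambda\alpha\quad(p<n),\qquad Bu=(\Lambda\alpha,\ \sd\alpha+L\beta)\quad(p=n).
\]
The operator $B$ has a right inverse $B'$ of order at most one. Indeed, $\alpha=L(\Lambda L)^{-1}g_1$ solves $\Lambda\alpha=g_1$, and for $p=n$ we then take $\beta=L^{-1}(g_2-\sd\alpha)$. Consider
\[
 \mathbf A=\begin{pmatrix}A'&B^*\\B&-\kappa\end{pmatrix}.
\]
In the equation $\mathbf A(u,\pi)=(f,g)$, the second row says that $\pi=\kappa^{-1}B(u-B'g)$. Inserting this in the first row, and then applying $(B')^*$ to the first row, we find the unique solution
\[
 u=B'g+A^{-1}(f-A'B'g),\qquad \pi=(B')^*(f-A'u).
\]
No negative power of $\kappa$ appears here. So $\mathbf A^{-1}$ has finite order by Proposition \ref{prop:order}, and its upper left block is $A^{-1}$.

Now $\mathbf A$ is polynomial in $\kappa$ and $\lambda$, and is built from temperate bundle maps and temperate left fields. The same is true of its iterated commutators with the $\fd$. The claim follows by iterating $[\fd,\mathbf A^{-1}]=-\mathbf A^{-1}[\fd,\mathbf A]\mathbf A^{-1}$.
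\end{proof}

\subsection{The kernel of $e^{-\Box}$}

Kernels are taken with respect to the volume of $g_1$. Let $K=e^{-\Box}S^{-2}$. With $\theta/\eps$ as a basis covector, the operator $e^{-\Box}$ is represented by $SKS$, and $(\Box-\lambda)^{-1}$ by $Q$. On $\Omega_{\sH}^p$ put
\[
 \Box_{\sH}=h^2(d_{\sH}+d_{\sH}^*)^2\quad(p<n),\qquad
 \Box_{\sH}=h^2d_{\sH}d_{\sH}^*+h^4D_{\sH}^*D_{\sH}\quad(p=n).
\]

\begin{theorem}\label{thm:core}
The kernel of $h^{m+1}K$ is smooth on $Y\times\Rp_\kappa$ and flat at $\tf$. At $\kappa=0$, $h>0$, we have $SKS=e^{-\Box_{\sH}}\Pi_{\sE_2^p}$.
\end{theorem}

\begin{proof}
Let $\boldsymbol\delta$ be the identity matrix times the Dirac mass at $x=q$, relative to the measure $h^{-(m+1)}dx$. In the coordinates $(h,q,\xi)$ it is the Dirac mass at $\xi=0$. So each derivative $\fd^I\boldsymbol\delta$ is a smooth multiple of $\boldsymbol\delta$, and is bounded in the norms $\|\cdot\|_{-m,j}$. Let $\Gamma=\{\dist(\lambda,\Rp)=1\}$. By Cauchy's formula, for each $N\ge1$ there is a constant $c_N$ with
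\begin{equation}\label{eq:Cauchy}
\begin{gathered}
 h^{m+1}K(\cdot,q)=c_N\int_\Gamma e^{-\lambda}u_N\,d\lambda,\\
 u_N=(\Box-\lambda)^{-N}S^{-2}\boldsymbol\delta=A^{-1}S^2A^{-1}\cdots S^2A^{-1}\boldsymbol\delta .
\end{gathered}
\end{equation}
Apply at most $k$ of the fields $\fd$ to $u_N$, noting that $S^2$ is linear in $\kappa$. In each term of the Leibniz expansion at most $k$ factors are differentiated. By Proposition \ref{prop:param}, their total order is bounded in terms of $k$ alone. The other factors have order $0$, and they contain at least $N/3-C_k$ disjoint blocks
\[
 S^2A^{-1}S^2A^{-1}S^2=SQ^2S,
\]
each of order $-1$. So if $N$ is large in terms of $k$, then for $|I|\le k$ and every $j$ the norm $\|\fd^Iu_N\|_{k,j}$ is at most a constant times a power of $|\lambda|$.

The left side of \eqref{eq:Cauchy} does not depend on $N$. Hence all its derivatives along temperate fields and $\pa_\kappa$, multiplied by any power of $w$, are uniformly bounded in $L^2$. We apply Sobolev's inequality on balls of fixed size, in $\xi$ near the diagonal and in $x$ away from it. It shows that these derivatives are uniformly $\cO(w^{-j})$ for every $j$, which is the first assertion.

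For the second, fix $h$, $\lambda$ and a smooth pair $f=(f',f'')$. As $\pa_\kappa\mathbf A^{-1}$ has finite order, $\mathbf A^{-1}(Sf,0)$ converges in $\CI$ as $\kappa\to0$. The first component $u=(\alpha,\beta)$ of the limit satisfies
\[
 Bu=0,\qquad \ang{A'|_{\kappa=0}\,u,v}=\ang{(f',0),v}\quad\text{whenever }Bv=0 .
\]
On $\ker B$ the quadratic form of $A'|_{\kappa=0}$ is
\[
 \|\sd^*\alpha\|^2-\lambda\|\alpha\|^2+
 \begin{cases}\|\sd\alpha+L\beta\|^2&p<n,\\ \|\sr\alpha-\sd\beta\|^2&p=n.\end{cases}
\]
If $p<n$, testing with $v=(0,\beta')$ shows that $\sd\alpha+L\beta$ is orthogonal to the image of $L$, so it equals $hd_{\sH}\alpha$. If $p=n$, then $\beta=-L^{-1}\sd\alpha$ on $\ker B$, so $\theta\wedge(\sr\alpha-\sd\beta)=h^2D_{\sH}\alpha$. In both cases $(\Box_{\sH}-\lambda)\alpha=\Pi_{\sE^p_2}f$.

In particular $\Box_{\sH}+1$ is onto on smooth forms, so $\Box_{\sH}$ is essentially self-adjoint. Moreover $Qf\to(\alpha,0)=(\Box_{\sH}-\lambda)^{-1}\Pi_{\sE^p_2}f$. Since $\|Q\|\le1$ on $\Gamma$, we may pass to the limit in Cauchy's formula with $N=1$.
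\end{proof}

It follows that $e^{-\Box_{\sH}}$ is smoothing, so $\Box_{\sH}$ has discrete spectrum and smooth eigenforms. The usual argument then gives the Hodge decomposition of the contact complex, and $\dim\ker\Box_{\sH}=b_p$.

\subsection{Shorter and longer times}

At $\nu=1$ we have $h=\eps$ and $\Box=\eps^2\Delta_\eps$ in every degree. Let
\[
 Y_E=[Y\times\Rp_\sigma;\{\sigma=0,\ \xi=0\}]
\]
be the radial blow-up, and let $\rho_{d,0}$ define its front face.

\begin{proposition}\label{prop:short}
The kernel of $e^{-\sigma^2\eps^2\Delta_\eps}$ is $\eps^{-(m+1)}\rho_{d,0}^{-m}$ times a smooth section over $Y_E$, flat at the lifts of $\tf$ and $\{\sigma=0\}$.
\end{proposition}

\begin{proof}
Near $\xi=0$, $\Box$ is a Laplace-type operator in $\xi$. It is smooth in $(\eps,q)$ and nondegenerate down to $\eps=0$. The classical parametrix with parameters \cite[Chapter 2]{BGV} and Borel's lemma give
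\[
 K_0(s)=s^{-m/2}e^{-\dist(\xi,0)^2/4s}\,b(s,\eps,q,\xi),
\]
where the distance is that of $\eps^{-2}g_\eps$ and $b$ is smooth and supported near $s=0$, $\xi=0$. It satisfies $K_0(0)=\boldsymbol\delta$, and $f=(\pa_s+\Box)K_0$ is smooth and flat at $s=0$. The section $\eps^{-(m+1)}K_0(\sigma^2)$ has the stated form.

By Duhamel's formula and Fourier inversion,
\[
 K_0(s)-e^{-s\Box}\boldsymbol\delta
 =\frac1{2\pi}\int_{\Re\lambda=-1}e^{-s\lambda}A^{-1}\hat f(\lambda)\,d\Im\lambda,
 \qquad \hat f(\lambda)=\int_0^\infty e^{s\lambda}f(s)\,ds .
\]
Here $\hat f$ is rapidly decreasing with values in $\cS$. By Proposition \ref{prop:param} and Sobolev's inequality, $A^{-1}$ acts on $\cS$ with bounds polynomial in $\lambda$. So the integral is a smooth function of $s\in\mathbb R$ with values in $\cS$. It vanishes for $s<0$, so it is flat at $s=0$.
\end{proof}

In the rest of the paper, kernels are written with $\theta/\eps$ as a basis covector. For the heat operator in a degree $p<n$ we then have
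\begin{equation}\label{eq:dKd}
 h\,d\,e^{-h^2\Delta_\eps}=S(hd)KS,\qquad h^2\,d\,e^{-h^2\Delta_\eps}\delta=S(hd)K(hd)^*S,
\end{equation}
where $(hd)$ on the right is the matrix of \S\ref{sec:estimate}. By (Y2) and Theorem \ref{thm:core}, both kernels lie in $h^{-(m+1)}\cS$, smoothly in $\nu\ge0$.

\begin{proposition}\label{prop:long}
For $p<n$, the kernels of $e^{-s\Delta_\eps}-\Pi_{\ker\Delta_\eps}$ and $d\,e^{-s\Delta_\eps}\delta$ are smooth down to $\eps=0$. They decay exponentially as $s\to\infty$, with all derivatives, uniformly for bounded $\eps$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:core}, $U_\eps=e^{-\Delta_\eps}$ extends to $\eps=0$ as a smooth family of self-adjoint smoothing operators with $0\le U_\eps\le1$. The eigenvalue $1$ has multiplicity $b_p$ for all $\eps\ge0$. So its eigenprojection $\Pi_\eps$ is smooth, and $\|U_\eps-\Pi_\eps\|\le c<1$ for bounded $\eps$. Each $\eps$-derivative of $(U_\eps-\Pi_\eps)^k$ therefore decays exponentially in $k$. Write $s=k+2s'$ with $k\ge 1$ and $s'\in[1,2]$. Then
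\[
 e^{-s\Delta_\eps}-\Pi_\eps=e^{-s'\Delta_\eps}(U_\eps-\Pi_\eps)^ke^{-s'\Delta_\eps}.
\]
The claim follows, since $d\,\Pi_\eps=0$ and both $e^{-s'\Delta_\eps}$ and $d\,e^{-s'\Delta_\eps}$ are smooth families of smoothing operators.
\end{proof}

\section{The heat kernel at all scales}\label{sec:all}

In every degree we write the heat operator as $e^{-\tau^2\Delta_\eps}$ and put $\sigma=\tau/\eps$. Proposition \ref{prop:short} describes the kernel where $\sigma$ is bounded. It remains to describe it where $1/\sigma$ is bounded. We name boundary hypersurfaces $\bhs{i,j}$ as in \cite{AQ}, with defining functions $\rho_{i,j}$.

\subsection{Outside of the middle degrees}

Let $p<n$ and $\tau=\sqrt t$. The heat space is
\[
 \Hout=[\Rp_\tau\times\Rp_\eps\times M^2;\ \{\tau=\eps=0\}\times\diag,\Ann\sH;\ \{\tau=0\}\times\diag].
\]
The two blow-ups produce $\bhs{d,1}$, where $t\sim\eps^2$, and $\bhs{d,0}$, where $t\to0$. The lifts of $\{\eps=0\}$ and $\{\tau=0\}$ are $\bhs{0,1}$ and $\bhs{1,0}$.

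Blow up, in addition, the corner $\bhs{0,1}\cap\bhs{1,0}$. The projective coordinates $\sigma=\tau/\eps$ and $\nu=\eps/\tau$ cover the result by two open sets. One is $Y_E$, with $h=\eps$. The other is $Y\times\Rp_\nu$, with $h=\tau$. In both, the new hypersurface is $\tf$. Proposition \ref{prop:short} applies on the first set and Theorem \ref{thm:core} on the second. A smooth function that is flat at the front face of a blow-up is smooth before the blow-up. Hence the kernel satisfies
\[
 e^{-t\Delta_\eps}\in\rho_{d,0}^{-m}\rho_{d,1}^{-(m+1)}\rho_{1,0}^\infty\,\CI(\Hout),
\]
which is part (i) in these degrees.

\subsection{The middle degrees}

Let $p=n$ and $\tau=\sqrt t/\eps$. Take $h=t^{1/4}$, so that
\[
 h=\nu\tau,\qquad \eps=\nu h=\nu^2\tau,\qquad\sigma=\nu^{-2},\qquad \Box=h^2d\delta+\tau^2\delta d .
\]
The operator $\Box$ agrees with $\tau^2\Delta_\eps$ on coclosed forms and with $h^2\Delta_\eps$ on exact forms. Therefore
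\begin{equation}\label{eq:split}
 e^{-t\eps^{-2}\Delta_\eps}=SKS-\Phi(h,\nu)+\Phi(\tau,\nu^2),
\end{equation}
where
\[
 \Phi(h,\nu)=e^{-h^2\Delta_{\nu h}}\Pi_{\Im d}
 =\int_h^\infty2s^2\,d\,e^{-s^2\Delta_{\nu h}}\delta\ \frac{ds}s .
\]
The heat operator in the integrand acts in degree $n-1$.

\begin{lemma}\label{lem:Phi}
The kernel of $\Phi$ is $\rho^{-(m+1)}\Phi_0+\Phi_1\log\rho$, with $\Phi_0$ and $\Phi_1$ smooth on $Y\times\Rp_\nu$.
\end{lemma}

\begin{proof}
We split the integrand by cutoffs in $s$ and on $M^2$. Large $s$ contributes a smooth function of $(\nu h,x,q)$, by Proposition \ref{prop:long}. For bounded $s$ the integrand is twice the second kernel in \eqref{eq:dKd}, with $(h,\nu)$ replaced by $(s,\nu h/s)$. Note that $\nu h/s\le\nu$. Away from the diagonal all derivatives of the integrand are $\cO(s^\infty)$, so this part of the integral is smooth.

The remaining part of the integrand is $s^{-(m+1)}f(s,\nu h/s,s^{-1}\cdot(\zeta,z))$. Here $f$ is smooth, compactly supported in its first variable and Schwartz in its last, and we suppress $q$. With $s=\rho y$ the integral becomes
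\[
 \rho^{-(m+1)}\int_\mu^\infty y^{-(m+1)}f(\rho y,\nu\mu/y,y^{-1}\cdot\eta)\,\frac{dy}y .
\]
Insert $\psi(y)+(1-\psi(y))$, where $\psi\in\CI_c(\Rp)$ equals $1$ on $[0,1]$. The integral containing $\psi$ is clearly smooth where $\mu>0$. Near $\mu=0$ we have $\eta\ne0$, so all derivatives of its integrand are $\cO(y^\infty)$ and it is again smooth.

As $\mu\le1$, the other integral is $\int_0^\infty g(\rho y,1/y)\,dy/y$, where
\[
 g(s,v)=(1-\psi(1/v))\,v^{m+1}f(s,\nu\mu v,v\cdot\eta).
\]
This function is smooth and compactly supported on $(\Rp)^2$, and smooth in $(\nu,\mu,\eta,q)$. The Mellin transform of the integral in $\rho$ is
\[
 \iint(sv)^{c}g(s,v)\,\frac{ds}s\,\frac{dv}v .
\]
Integration by parts continues this meromorphically in $c$, with rapid decay in vertical strips. The poles lie at $c=-j$ for integers $j\ge0$. They are at most double, and at most simple for $j\le m$. By Mellin inversion the integral is $g_0+g_1\rho^{m+1}\log\rho$, with $g_0$ and $g_1$ smooth in all variables.
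\end{proof}

Let
\[
 Y'=[Y\times\Rp_\nu;\ \tf\cap\{\nu=0\};\ \ff\cap\{\nu=0\}].
\]
Call the two new hypersurfaces $\bhs{1,1}$ and $\bhs{d,2}$, and call the lifts of $\ff$ and $\{\nu=0\}$ respectively $\bhs{d,1}$ and $\bhs{0,1}$. Up to positive smooth factors,
\begin{equation}\label{eq:bdf}
 \mu=\rho_{\tf}\rho_{1,1},\qquad\rho=\rho_{d,1}\rho_{d,2},\qquad
 \nu=\rho_{1,1}\rho_{d,2}\rho_{0,1},\qquad
 \tau=\frac{\rho\mu}\nu=\frac{\rho_{\tf}\rho_{d,1}}{\rho_{0,1}} .
\end{equation}
Thus $\bhs{d,1}$ and $\tf$ lie over the regime $t\sim\eps^4$, while $\bhs{1,1}$ and $\bhs{d,2}$ lie over $t\sim\eps^2$, and $\bhs{0,1}$ lies over $\eps\to0$ with $t$ fixed. Multiplying $h$ by a positive number induces a diffeomorphism of $Y$. So we may glue $Y_E$ to $Y'$ over $0<\sigma=\nu^{-2}<\infty$, and we call the result $\Hmid$.\footnote{The space in \cite{AQ} resolves the diagonal at $\bhs{d,2}$ at horizontal distance $\eps$. Ours uses the distance $t^{1/4}\sim\sqrt\eps$, which is the scale of the fourth order operator $D_{\sH}^*D_{\sH}$. It also has the extra hypersurface $\tf$, at which the kernel is flat.}

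The first two terms of \eqref{eq:split} lift to $Y'$ by Theorem \ref{thm:core} and Lemma \ref{lem:Phi}. Consider the third. The hypersurface $\bhs{0,1}$ meets neither $\tf$ nor $\bhs{d,1}$, so $1/\tau$ defines it. Near it, $\Phi(\tau,\nu^2)$ is smooth by Proposition \ref{prop:long}. Away from it, \eqref{eq:bdf} shows that $\tau$ is smooth. Choosing $\rho=\rho_{d,1}\rho_{d,2}$ exactly, we have near the diagonal
\[
 \tau=\rho_{d,1}\,(c\,\rho_{\tf}),\qquad(\zeta,z)=\rho_{d,1}\cdot(\rho_{d,2}\cdot\eta),
\]
with $c$ smooth and positive. The pair $(c\,\rho_{\tf},\ \rho_{d,2}\cdot\eta)$ never vanishes, because on $\tf$ we have $\eta\neq0$ and $\rho_{d,2}\ne0$. Hence $(\tau,x,q)$ defines a smooth map to $Y$, under which $\rho$ pulls back to a positive multiple of $\rho_{d,1}$. We apply Lemma \ref{lem:Phi} through this map.

Altogether, the kernel on $Y'$ belongs to
\[
 (\rho_{d,1}\rho_{d,2})^{-(m+1)}\CI+(\log\rho_{d,2})\,\CI+(\log\rho_{d,1})\,\CI .
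\]
The interiors of $\bhs{d,1}$ and $\tf$ lie in $Y_E$, where Proposition \ref{prop:short} applies. So the coefficient of $\log\rho_{d,1}$ is flat at $\bhs{d,1}$, and the kernel is flat at $\tf$. We conclude that
\[
 e^{-t\eps^{-2}\Delta_\eps}\in
 \rho_{d,0}^{-m}(\rho_{d,1}\rho_{d,2})^{-(m+1)}\CI(\Hmid)+(\log\rho_{d,2})\,\CI(\Hmid),
\]
and that it is flat at $\tf$ and at the lift $\bhs{1,0}$ of $\{\sigma=0\}$. This completes part (i).

\subsection{The heat trace}

The lift of the diagonal to either heat space is the product of $M$ with a surface with corners. Integrating over $M$ shows that the trace is polyhomogeneous on that surface. The expansion as $t\to0$ for fixed $\eps$, with its local coefficients $a_k$, is the classical one \cite[Chapter 2]{BGV}. For the others, put
\[
 \Theta_p(h,\kappa)=h^{m+1}\Tr e^{-\Box}\qquad\text{on $p$-forms}.
\]
By Theorem \ref{thm:core} this is smooth on $(\Rp)^2$. We prove the next statement in \S\ref{sec:local}.

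\begin{proposition}\label{prop:local}
The Taylor series of $\Theta_p$ at $h=0$ is $\sum_j h^{2j}\Theta_{p,j}(\kappa)$. The $\Theta_{p,j}$ and all their derivatives are local for every $\kappa\ge0$. If $g_F$ is parallel, they depend on $F$ only through its rank.
\end{proposition}

For $p<n$ we have
\[
 \Tr e^{-t\Delta_\eps}=t^{-(m+1)/2}\,\Theta_p(\sqrt t,\eps^2/t).
\]
Taylor expansion in the first variable gives the second line of (ii). Taylor expansion in the second variable, with the value at $\kappa=0$ from Theorem \ref{thm:core}, gives the third.

For $p=n$ let $\Xi=\Theta_{n-1}-\Theta_{n-2}+\dots\pm\Theta_0$. The nonzero spectrum of $d\delta$ in degree $j$ is that of $\delta d$ in degree $j-1$, and the same holds in the contact complex. So the alternating sum telescopes, leaving the exact $n$-forms and the harmonic forms:
\begin{equation}\label{eq:telescope}
\begin{aligned}
 h^{-(m+1)}\Xi(h,\nu^2)&=\Tr\Phi(h,\nu)+\chi_n,\\
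 h^{-(m+1)}\Xi(h,0)&=\Tr\big(e^{-h^2d_{\sH}d_{\sH}^*}\Pi_{\sG^n_2}\big)+\chi_n .
\end{aligned}
\end{equation}
With \eqref{eq:split} this gives the exact formula
\begin{equation}\label{eq:trace}
 \Tr e^{-t\eps^{-2}\Delta_\eps}=h^{-(m+1)}(\Theta_n-\Xi)(h,\nu^2)+\tau^{-(m+1)}\Xi(\tau,\nu^4).
\end{equation}
Recall that $m+1=2(n+1)$. There are three regimes to read off.

If $t/\eps^4$ is fixed, so is $\nu$, and $h^2$ and $\tau^2$ are fixed multiples of $\rho_4$. Proposition \ref{prop:local} expands both terms of \eqref{eq:trace} in the powers $\rho_4^{k-(n+1)}$, with local coefficients.

If $t/\eps^2=\tau^2$ is fixed, then $h^2=\eps\tau$ and $\nu^2=\eps/\tau$ are fixed multiples of $\rho_2$. Taylor expansion at $(0,0)$ turns the first term into $\rho_2^{-(n+1)}\sum B_k\rho_2^k$ with $B_k$ local. By \eqref{eq:telescope} the second term is
\[
 \Tr\big(e^{-\tau^2d_{\sH}d_{\sH}^*}\Pi_{\sG_2^n}\big)+\chi_n+\cO(\rho_2^2).
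\]

If $t=h^4$ is fixed, then $\nu^2=\eps^2/\sqrt t$ and $\tau\to\infty$. The second term is $\chi_n+\cO(\eps^\infty)$ by Proposition \ref{prop:long}. By Theorem \ref{thm:core} and \eqref{eq:telescope}, the sum of the two terms is
\[
 \Tr e^{-\Box_{\sH}}-\Tr\big(e^{-h^2d_{\sH}d_{\sH}^*}\Pi_{\sG_2^n}\big)+\cO(\eps^2)
 =\Tr\big(e^{-tD_{\sH}^*D_{\sH}}\Pi_{\sE_4^n}\big)+\cO(\eps^2).
\]

This proves (ii). We have worked with coefficients in $F$ throughout. If $g_F$ is parallel, then $(F,g_F)$ is locally trivial, so the $a_k$ depend on $F$ only through its rank. Proposition \ref{prop:local} gives the same for the $A_k$ and $B_k$. This proves (iii).

\subsection{Locality of the coefficients}\label{sec:local}

By a \emph{germ} we mean the data $(M,\theta,J,F,g_F)$ with a point $q$ and unitary frames of $\sH_q$ and $F_q$, the dimension and rank being fixed. Its \emph{local invariants} are the components at $q$ of the torsion and curvature of $\nabla$, of $g_F$, and of their iterated covariant derivatives, where $F$ carries the flat connection.

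Replacing $\theta$ by $h^{-2}\theta$ rescales the frame to $hX_a$, $h^2R$. This multiplies each invariant by a power of $h$, whose exponent is its \emph{weight}. The invariants of weight at most $0$ are the components of $d\theta$ and $g_F$, which are constants. There are finitely many invariants of each weight. So the polynomials of weight $j$ define a finite dimensional space $\cP_j$ of functions of the germ.

\begin{proof}[Proof of Proposition \ref{prop:local}]
Use the coordinates $(\zeta,z)$, the radially parallel frame of $TM$, and a flat frame of $F$. By Cartan's structure equations, as in \cite[Appendix II]{ABP}, the Taylor coefficients at $q$ of the frame and of $g_F$ are universal polynomials in the local invariants. In the variable $\xi$, the operator $\Box$ is the operator with $h=1$, and the same $\kappa$, for the contact form $h^{-2}\theta$. Hence for fixed $\kappa>0$ and $\lambda\in\Gamma$ there is a Taylor expansion
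\[
 (\Box-\lambda)^N\sim\sum_{i\ge0}h^iD_i ,
\]
in which $D_i$ is a finite sum of universal differential operators on $\mathbb R^m_\xi$ multiplied by elements of $\cP_i$.

Here $D_0=(\Box_0-\lambda)^N$, where $\Box_0$ is the corresponding left-invariant elliptic operator on the Heisenberg group. The operator $D_0$ is injective on continuous rapidly decreasing sections. Indeed, interior elliptic estimates on left translates of a ball show that such a null section is Schwartz, and on Schwartz sections $\Box_0-\lambda$ is injective by integration by parts. Fix a linear left inverse of $D_0$; it need not be continuous.

Given $j$, take $N$ so large that $u_N$ in \eqref{eq:Cauchy} has continuous, rapidly decreasing Taylor coefficients $v_0,\dots,v_j$ at $h=0$. This is possible by the proof of Theorem \ref{thm:core}. As distributions they satisfy
\[
 D_0v_0=S^{-2}\boldsymbol\delta,\qquad D_0v_i=-(D_1v_{i-1}+\dots+D_iv_0)\quad(1\le i\le j).
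\]
Applying the left inverse, we see by induction that $v_i$ is a finite sum of universal sections multiplied by elements of $\cP_i$. In particular the entries of $v_j(0)$ lie in $\cP_j$.

A finite dimensional space of functions is closed under pointwise limits. So membership in $\cP_j$ survives integration over $\Gamma$, differentiation in $\kappa$, and the limit $\kappa\to0$. Thus the coefficient of $h^j$ in $h^{m+1}\operatorname{tr}(KS^2)(q,q)$ lies in $\cP_j$ for all $\kappa\ge0$, together with its $\kappa$-derivatives. Its integral over $M$ is the coefficient of $h^j$ in $\Theta_p$.

The pointwise trace does not depend on the frame, whereas changing the sign of the frame of $\sH_q$ acts on $\cP_j$ by $(-1)^j$. So the odd coefficients vanish. Finally, if $g_F$ is parallel, then all invariants involving $F$ are those of the trivial bundle of the same rank.
\end{proof}

\end{document}
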